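\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{construction}[definition]{Construction}
\newtheorem{recollection}[definition]{Recollection}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
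\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\B}{\mathrm B}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\MOP}{\mathrm{MOP}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BUP}{\mathrm{BUP}}
\newcommand{\BSU}{\mathrm{BSU}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Sip}{\Sigma_+^{\infty}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\ps}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}

\title{\vspace{-1cm}\textbf{The Optimal Structured Real Snaith Equivalence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the Thom and Snaith constructions of periodic Real bordism are equivalent as $\E_V$-algebras exactly when the $C_2$-representation $V$ embeds in $2\rho$. This sharpens the $\E_\rho$-equivalence of Quinn--Zhu to its best possible form. The main ingredient is an integral equivalence $\MUP\simeq\Sip\BU[\beta^{-1}]$ of $\E_4$-rings, which answers a question of Hahn--Yuan. We construct equivalences one prime at a time using power operations, and pass to the integers through an approximation theorem for automorphisms of the Lazard ring.
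\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Periodic complex bordism has two classical constructions. It is the Thom spectrum $\MUP$ of the tautological virtual bundle over $\BUP=\BU\times\Z$, and by a theorem of Snaith \cite{Sna} it is also the localization $\Sip\BU[\beta^{-1}]$ at the Bott class. Each construction comes with an $\E_\infty$-structure. Hahn--Yuan proved that the two agree as $\E_2$-rings and differ as $\E_5$-rings, and asked whether they agree as $\E_4$-rings \cite[Question 3]{HY}.

Complex conjugation turns this into a problem about $C_2$-spectra. Write $\sigma$ for the sign representation of $C_2$ and $\rho=1+\sigma$ for the regular representation. Quinn--Zhu \cite[Theorem 3.9]{QZ} established the Real Snaith equivalences
\[ \KU_\R\simeq\Sip\CP^\infty_\R[\beta_\R^{-1}]\quad\text{and}\quad \MUP_\R\simeq\Sip\BU_\R[\beta_\R^{-1}] \]
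of $\E_\infty^{C_2}$-algebras resp.~of $\E_\rho$-algebras. The first carries all the structure available, and has a global counterpart due to Schwede \cite{Sch}. For the second, Quinn--Zhu point out that a positive answer to the question of Hahn--Yuan would give an $\E_{2\rho}$-equivalence \cite[Remark 3.13]{QZ}. Our main theorem determines exactly how much structure the second equivalence can carry.

\begin{mainthm}[Theorems \ref{thm:E2rho} and \ref{thm:obstruction}]\label{main:A}
For a real $C_2$-representation $V$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is an equivalence $\MUP_\R\simeq\Sip\BU_\R[\beta_\R^{-1}]$ of $\E_V$-algebras.
\item There is a map $\Sip\BU_\R[\beta_\R^{-1}]\to\MUP_\R$ of $\E_V$-algebras.
\item The representation $V$ embeds in $2\rho$.
\end{enumerate}
\end{mainthm}

Most of the work goes into the underlying non-equivariant statement. To our knowledge even an $\E_3$-equivalence was not known.

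\begin{mainthm}[Theorem \ref{thm:E4}]\label{main:B}
There is an equivalence $\MUP\simeq\Sip\BU[\beta^{-1}]$ of $\E_4$-rings.
\end{mainthm}

No localization or completion is involved. Together with \cite{HY}, this shows that an $\E_n$-equivalence exists if and only if $n\le4$.

Obstruction theory readily produces $\E_4$-maps in both directions. The difficulty is to make one of them invertible. The usual Snaith map is not $\E_4$ (Remark \ref{rem:usual}), and $\pi_0$ of both rings is a polynomial ring on infinitely many generators, so invertibility cannot be tested on indecomposables.

\subsubsection*{Equivalences at a prime}

An $\E_4$-map out of either ring gives a power series. Chadwick--Mandell \cite{CM} showed how to alter such a series one coefficient at a time, at the price of uncontrolled changes in the later coefficients; see also \cite[Section 2.2]{Cra}. We regain control in two ways.

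First, an $\E_4$-map commutes with one power operation modulo $p$. It lifts the Dyer--Lashof operation $Q^{n+1}$ on classes of degree $2n$, which is also central to the work of Basterra--Mandell on $\mathrm{BP}$ \cite{BM}. Under this operation the generators of the $\MU$-homology of either ring fall into chains. We match up the chains and use a degree bound to show that the resulting map is triangular modulo $p$. This gives $p$-complete equivalences (Theorem \ref{thm:pcomplete}).

Second, we characterize the power series by which $p$-complete $\E_4$-maps can be altered, in terms of Rezk's logarithm (Theorem \ref{thm:criterion}). The use of the logarithm to constrain structured orientations goes back to Ando--Hopkins--Rezk \cite{AHR}, and Sukarto \cite{Suk} has recently applied it to $p$-typical $\E_n$-orientations. Our criterion shows that the $p$-complete equivalences can be perturbed by arbitrary small amounts in any finite range.

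\subsubsection*{The integral equivalence \& Real obstructions}

The equivalences at different primes are unrelated. We therefore use a back-and-forth argument to build a single automorphism of the Lazard ring which, in each finite range and at each prime, comes from a $p$-complete equivalence (Theorem \ref{thm:approx}). Such an automorphism is realized by an integral $\E_4$-map. The lifting theorem of Quinn--Zhu then turns Theorem \ref{main:B} into an $\E_{2\rho}$-equivalence.

The theorem of Hahn--Yuan only excludes representations of dimension at least five, which leaves open cases such as $3\sigma$ and $2+\rho$. We exclude all remaining cases with an analog of their obstruction on geometric fixed points. This also settles the unoriented problem.

\begin{mainthm}[Corollary \ref{cor:MOP}]
There is an equivalence $\MOP\simeq\Sip\BO[\eta^{-1}]$ of $\E_n$-rings if and only if $n\le2$.
\end{mainthm}

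\subsection*{Outline}
Section \ref{sec:twists} describes how $\E_4$-maps can be altered. Section \ref{sec:prime} constructs the $p$-complete equivalences. Section \ref{sec:integral} proves Theorem \ref{main:B}. Section \ref{sec:real} contains all of the equivariant arguments, and uses the earlier sections only through Theorem \ref{main:B}.

\subsection*{Notations \& Conventions}
\begin{enumerate}[(1)]
\item We abbreviate $M=\MUP$ and $R=\Sip\BU[\beta^{-1}]$. The rank of a virtual bundle makes $M=\bigoplus_{w\in\Z}M_w$ a graded $\E_\infty$-ring, with $M_w=\Sigma^{2w}\MU$. We call $w$ the \emph{weight}.
\item The Lazard ring is $L=\Z[z_1,z_2,\dots]$, graded by $\deg z_n=n$. We write $L_{\le n}$ for the polynomials of degree at most $n$, and $L[k]=\Z[z_1,\dots,z_k]$.
\item We set $\nu_n=q$ if $n+1$ is a power of a prime $q$, and $\nu_n=1$ otherwise.
\item We write $\cL$ for the tautological line bundle on $\CP^\infty$, and $[x^n]f$ for the coefficient of $x^n$ in a power series $f$.
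\end{enumerate}

\section{Twisting $\E_4$-orientations}\label{sec:twists}

\subsection{Recollection on coordinates and $\E_4$-maps}

\begin{recollection}
Let $E$ be an even $\E_\infty$-ring with a chosen unit in $\pi_2E$. A \emph{coordinate} is a class $y\in\widetilde E^0(\CP^\infty)$ restricting to that unit on $\CP^1$. Its formal group law is classified by a ring map $\lambda_y\colon L\to\pi_0E$. Suppose that $y'=y+\sum_{n\ge1}c_ny^{n+1}$ is another coordinate. For a suitable choice of signs of the $z_n$, we have
\begin{equation}\label{eq:change}
\lambda_{y'}(z_n)=\lambda_y(z_n)+\nu_nc_n+r_n .
\end{equation}
Here $r_n$ is a universal integral polynomial in the $c_i$ and $\lambda_y(z_i)$ with $i<n$. It is homogeneous of degree $n$, where $\deg c_i=i$, and it lies in the ideal $(c_1,\dots,c_{n-1})$. See \cite[Part II]{Ada}.

On $M$ we take the unit $u\in\pi_2M_1$, and as coordinate $x$ the Euler class of $\cL$, which has weight one. On $R$ we take the unit $\beta$ and the coordinate $x=\tau(\cL-1)-1$, where $\tau\colon\BU\to\GL_1R$ is the tautological map. By the theorems of Quillen and Snaith, $\lambda_x$ is an isomorphism in both cases. We use it to identify $\pi_0M=L=\pi_0R$.

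A ring map $\phi$ from $M$ or $R$ to $E$ is \emph{normalized} if it preserves the chosen units. In this case we call $y=\phi(x)$ the \emph{coordinate of $\phi$}, and we have $\pi_0\phi=\lambda_y$.
\end{recollection}

\begin{recollection}\label{rec:maps}
Let $E$ be an $\E_\infty$-ring.
\begin{enumerate}[(i)]
\item The $\E_4$-maps $M\to E$ correspond to $\E_4$-nullhomotopies of $\BUP\to\Pic(\mathbb S)\to\Pic(E)$. If one exists, their homotopy classes form a torsor under the group of $\E_4$-maps $\gamma\colon\BUP\to\GL_1E$ \cite[Section 3]{ACB}. The action is through the Thom diagonal, so $\gamma$ multiplies the image of $x$ by $\gamma(\cL)$.
\item The $\E_4$-maps $R\to E$ correspond to those $\E_4$-maps $\gamma\colon\BU\to\GL_1E$ which send $\beta$ to a unit \cite[Appendix A]{MNN}. The image of $x$ is $\gamma(\cL-1)-1$.
\end{enumerate}
The fourfold deloopings of $\BUP$ and $\BU$ are $\BSU$ and $\BU\langle6\rangle$. Both have free integral homology of finite type, concentrated in even degrees \cite{Sin}, \cite[Section 4]{AHS}.
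\end{recollection}

\begin{construction}\label{con:twist}
Let $E$ be an even $\E_\infty$-ring, and let $\SL_1E$ be the identity component of $\GL_1E$. Consider the abelian groups
\[ \Tw(E)=[\BSU,\B^4\SL_1E]\quad\text{and}\quad\Tw'(E)=[\BU\langle6\rangle,\B^4\SL_1E] \]
of $\E_4$-maps from $\BUP$ resp.~$\BU$ to $\SL_1E$. An element $\gamma$ of either group has a \emph{series}
\[ s_\gamma=\gamma(\cL-1)\in1+\widetilde E^0(\CP^\infty), \]
which is multiplicative in $\gamma$ and is preserved by the restriction $\Tw(E)\to\Tw'(E)$.

Let $\phi$ be a normalized $\E_4$-map to $E$ with coordinate $y$, and let $\gamma\in\Tw(E)$. Recollection \ref{rec:maps} lets us \emph{twist} $\phi$ by $\gamma$.
\begin{itemize}
\item If the source is $M$, the twist has coordinate $ys_\gamma$. Any two normalized $\E_4$-maps $M\to E$ differ by a twist.
\item If the source is $R$ and $s_\gamma\equiv1\bmod y^2$, the twist has coordinate $(1+y)s_\gamma-1$.
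\end{itemize}
\end{construction}

We say that $\gamma$ has \emph{filtration $n$} if it lifts to $\B^4\tau_{\ge2n}\SL_1E$. The next lemma is essentially contained in \cite[Section 6]{CM}.

\begin{lemma}\label{lem:leading}
Let $E$ be an even $\E_\infty$-ring with a complex orientation $\tilde x\in\widetilde E^2(\CP^\infty)$. Let $n\ge1$ and $a\in\pi_{2n}E$.
\begin{enumerate}[(i)]
\item There is $\gamma\in\Tw(E)$ of filtration $n$ with $s_\gamma=1+(n+1)a\tilde x^n+\cdots$.
\item If $E$ is $p$-local and $n=p-1$, there is $\gamma\in\Tw'(E)$ of filtration $n$ with $s_\gamma=1+a\tilde x^n+\cdots$.
\item For every $\gamma\in\Tw(E)$, the coefficient of $\tilde x$ in $s_\gamma$ is divisible by $2$.
\item Let $\gamma_1,\gamma_2,\dots$ lie in $\Tw(E)$ resp.~$\Tw'(E)$, where $\gamma_n$ has filtration $n$. Then $\prod_ns_{\gamma_n}$ is the series of an element of the same group.
\end{enumerate}
\end{lemma}

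\begin{proof}
Let $X$ be $\BSU$ or $\BU\langle6\rangle$. By evenness, every class in $H^{2n+4}(X;\pi_{2n}E)$ lifts to a map $X\to\B^4\tau_{\ge2n}\SL_1E$. The $\tilde x^n$-term of the resulting series is obtained by looping the class four times and evaluating on $\cL-1$.

On a suspension, the $(n+2)$nd Chern class equals $\pm(n+1)!\,\mathrm{ch}_{n+2}$. Its fourfold looping therefore takes the value $\pm(n+1)!\,\mathrm{ch}_n(\cL-1)=\pm(n+1)\tilde x^n$. This proves (i). It also proves (iii), since $H^6(\BSU;\Z)$ is generated by the third Chern class.

The spectrum $\tau_{\le2p-4}\ku_{(p)}$ is a sum of Eilenberg--Mac\,Lane spectra. Hence $\mathrm{ch}_{p-1}$ is represented by a map of spectra $\Sigma^2\ku\to\Sigma^{2p-2}\mathrm H\Z_{(p)}$. It deloops four times and takes the value $\tilde x^{p-1}/(p-1)!$ on $\cL-1$, which proves (ii).

For (iv), the partial products define an element of $\lim_n[X,\B^4\tau_{\le2n}\SL_1E]$. It lifts to $[X,\B^4\SL_1E]$ by the Milnor sequence, and its $n$th component determines the series modulo $\tilde x^{n+1}$.
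\end{proof}

\subsection{A criterion through the logarithm}

In this subsection $p$ is a prime and $E$ is either $M^\wedge_p$ or $R^\wedge_p$, so that $\pi_0E=L^\wedge_p$. Let $v\in L$ be the coefficient of $x^p$ in the $p$-series $[p](x)$, and let $K=L_{K(1)}E$. Then $K$ is even and $K_0\coloneqq\pi_0K=L[v^{-1}]^\wedge_p$ \cite{Hov}. In particular, $K_0$ is torsion-free and $L^\wedge_p\cap p^jK_0=p^jL^\wedge_p$.

\begin{recollection}
The $K$-cohomology of finite complexes has a natural ring endomorphism $\psi$ with $\psi(a)\equiv a^p\bmod p$. Rezk \cite[Theorem 1.9]{Rez} constructs a map of spectra $\ell\colon\mathrm{gl}_1E\to K$, whose effect on $s\in1+xL^\wedge_p\ps x\subseteq E^0(\CP^\infty)$ is
\[ \ell(s)=\log s-\tfrac1p\log\psi(s)\in K_0\ps x. \]
His hypothesis on torsion holds because $K_0$ is torsion-free.
\end{recollection}

Let $\partial$ be the invariant derivation of $K_0\ps x$. It is defined by
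\begin{equation}\label{eq:partial}
h(x+_F\varepsilon)=h(x)+\varepsilon\,\partial h(x)\quad\text{in}\quad K^0(\CP^\infty\times\CP^1)=K_0\ps x[\varepsilon]/\varepsilon^2,
\end{equation}
and is the product of $d/dx$ with a series of the form $1+O(x)$.

\begin{lemma}\label{lem:frob}
There is a unit $\omega\in K_0$ such that $\psi(x)=p\omega x+O(x^2)$ and $\partial\psi(h)=p\omega\,\psi(\partial h)$ for all $h\in K_0\ps x$.
\end{lemma}

\begin{proof}
Write $\psi(x)=\Phi(x)$. Since $\Phi(0)=0$ and $\Phi(x)\equiv x^p\bmod p$, we have $\Phi(x)=p\omega x+O(x^2)$ for some $\omega$. Applying $\psi$ to \eqref{eq:partial} gives the second formula.

Write $[p](x)=\sum a_ix^i$. Naturality of $\psi$ gives $\sum\psi(a_i)\Phi(x)^i=\Phi([p](x))$. Both $\Phi(x)$ and $[p](x)$ lie in the ideal $(px,x^p)$, whose square lies in $(p^2,x^{p+1})$. Modulo the latter ideal the equation reads $px^p\equiv p\omega vx^p$. So $\omega v\equiv1\bmod p$, and $\omega$ is a unit.
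\end{proof}

\begin{theorem}\label{thm:criterion}
A series $s\in1+xL^\wedge_p\ps x$ equals $s_\gamma$ for some $\gamma\in\Tw(E)$ if and only if
\begin{enumerate}[(a)]
\item its linear coefficient is divisible by $2$, and
\item $\ell(s)=\partial h$ for some $h\in K_0\ps x$.
\end{enumerate}
Moreover, if $s=1+ax^n+\cdots$ satisfies these conditions, then $a\in(n+1)L^\wedge_p$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Tw(E)$. Condition (a) is Lemma \ref{lem:leading}(iii). For (b), note that $\ell\circ\gamma$ is a class in $\widetilde K^4(\BSU)$. Its double looping $\kappa\in\widetilde K^2(\BU)$ is an additive characteristic class. Put $h(x)=\kappa(\cL-1)$, using periodicity to move this class to degree zero. Looping twice more amounts to multiplying bundles by $H-1$, where $H$ is the Hopf bundle on $\CP^1$. Thus $\ell(s_\gamma)$ is the coefficient of $\varepsilon$ in
\[ \kappa\big((H-1)\cL\big)=\kappa(H\cL-1)-\kappa(\cL-1)=h(x+_F\varepsilon)-h(x), \]
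which is $\partial h$.

Next let $s=1+ax^n+\cdots$ satisfy (a) and (b). If $n=1$, then $n+1$ divides $a$ by (a). Suppose that $n\ge2$. By Lemma \ref{lem:frob},
\[ \ell(s)=\big(a-p^{n-1}\omega^n\psi(a)\big)x^n+\cdots. \]
If $\partial h$ begins in degree $n$, then its coefficient of $x^n$ is divisible by $n+1$. Hence $a\in p\,\psi(a)K_0+(n+1)K_0$. So if $p^j$ divides $a$ and $p^{j+1}$ divides $n+1$, then $p^{j+1}$ divides $a$. By induction, $a\in L^\wedge_p\cap(n+1)K_0=(n+1)L^\wedge_p$.

Finally, the series satisfying (a) and (b) form a group containing all $s_\gamma$. By the previous paragraph and Lemma \ref{lem:leading}(i), we can cancel the leading term of any of them by some $s_\gamma$ of the corresponding filtration. Iterating and applying Lemma \ref{lem:leading}(iv) proves sufficiency.
\end{proof}

\begin{corollary}\label{cor:small}
For every $k$ there is an $N$ such that every $s\in1+p^NxL^\wedge_p\ps x$ agrees modulo $x^k$ with a series $s_\gamma$, where $\gamma\in\Tw(E)$ and $s_\gamma\equiv1\bmod p$.
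\end{corollary}

\begin{proof}
Choose $N\ge2$ such that $1,\dots,k$ divide $p^{N-2}$ in $\Z_p$. Since $\log s\in p^NxL^\wedge_p\ps x$, termwise integration gives a polynomial $h\in x^2L^\wedge_p[x]$ with $p^2\partial h\equiv\log s\bmod x^k$. The series $s'=\exp(p^2\partial h)$ lies in $1+p^2xL^\wedge_p\ps x$ and agrees with $s$ modulo $x^k$. By Lemma \ref{lem:frob},
\[ \ell(s')=p^2\partial h-p\,\psi(\partial h)=\partial\big(p^2h-\omega^{-1}\psi(h)\big). \]
So Theorem \ref{thm:criterion} applies to $s'$.
\end{proof}

\section{Snaith equivalences at a prime}\label{sec:prime}

Fix a prime $p$. For $n\ge0$ we write $n^+=np+p-1$, so that $n^++1=p(n+1)$.

\subsection{The first power operation}

\begin{construction}
Let $A$ be an $\E_\infty$-$M$-algebra with even, torsion-free homotopy. Then $A^0(\B C_p)=\pi_0A\ps t/[p](t)$, where $t$ is the pullback of $x$. Let $P\colon A^0(Y)\to A^0(Y\times\B C_p)$ be the total power operation.

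For $a\in\pi_0A$, the class $P(a)$ is restricted from $\B\Sigma_p$, so it is invariant under $t\mapsto[i](t)$ for $0<i<p$. Modulo $(p,t^p)$ this forces the coefficients of $t,\dots,t^{p-2}$ to vanish. We define $Q(a)\in\pi_0A/p$ by
\[ P(a)\equiv a^p+Q(a)t^{p-1}\mod(p,t^p). \]
\end{construction}

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}[(i)]
\item With $\Delta(a,b)=\big((a+b)^p-a^p-b^p\big)/p$, we have
\[ Q(ab)=a^pQ(b)+b^pQ(a)\quad\text{and}\quad Q(a+b)=Q(a)+Q(b)+v\Delta(a,b). \]
In particular, $Q(pa)=a^pQ(p)$, and $Q(a)$ depends only on $a$ modulo $p^2$.
\item Let $\chi\colon A\to A'$ be an $\E_4$-$M$-algebra map between two algebras as above, where $A'$ is $p$-local. Then $\chi$ commutes with $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operation $P$ is multiplicative, and $P(a+b)=P(a)+P(b)+\Delta(a,b)\,\mathrm{tr}(1)$ \cite[Chapter VIII]{BMMS}. Moreover, $\mathrm{tr}(1)=[p](t)/t\equiv vt^{p-1}$ modulo $(p,t^p)$ \cite{Qui}. This gives (i).

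For (ii), let $\delta\in\widetilde{A'}{}^0(\B\Sigma_p)$ be the difference between the two ways of applying $\chi$ and the $\Sigma_p$-power operation to $a$. The reduced $p$-local cohomology of $\B\Sigma_p$ begins in degree $2p-2$. So $\delta$ has a leading term
\[ \bar\delta\in H^{2p-2}(\B\Sigma_p;\pi_0A')\cong\pi_0A'/p \]
in the Atiyah--Hirzebruch spectral sequence. Restricting to $\B C_p$ identifies $\bar\delta$ with $\chi Q(a)-Q\chi(a)$.

Since $\chi$ is $\E_4$, the class $\delta$ vanishes on $Y=\mathrm{Conf}_p(\R^4)/\Sigma_p$. For an even $p$-local spectrum with torsion-free homotopy, the differentials $d_r$ with $2\le r\le2p-2$ are zero, so no differential hits filtration $2p-2$. Hence $\bar\delta$ vanishes in $H^{2p-2}(Y;\pi_0A')$. But $H^j(\B\Sigma_p;\F_p)\to H^j(Y;\F_p)$ is injective for $j\le3(p-1)$. For odd $p$ this is due to Cohen \cite[Chapter III, \S5]{CLM}, and for $p=2$ we have $Y\simeq\RP^3$. Therefore $\bar\delta=0$.
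\end{proof}

\begin{notation}
For an $\E_\infty$-ring $A$ we put $W(A)=\pi_0(M\otimes A)=\bigoplus_n\MU_{2n}(A)$, and we give the $n$th summand degree $n$. The operation $P$ multiplies weights by $p$, and $t$ has weight one. So $Q$ takes degree $n$ to degree $n^+$. This applies in particular to $W(\mathbb S)=L$.

Write $x$ for the coordinate of the left factor $M$. We have
\[ W(\Sip\BU)=L[e_1,e_2,\dots]\quad\text{and}\quad W(R)=L[e_1^{\pm1},e_2,\dots], \]
where $\tau(\cL-1)=e(x)=1+\sum e_nx^n$ and $\deg e_n=n$. Similarly,
\[ \Lambda\coloneqq W(M_{(p)})=L_{(p)}[b_0^{\pm1},b_1,b_2,\dots], \]
where the coordinate of the right factor is $b_0\,x\,b(x)$ with $b(x)=1+\sum_{n\ge1}b_nx^n$. We put
\[ \Lambda_n=L_{(p)}[b_0^{\pm1},b_1,\dots,b_n]. \]
By \eqref{eq:change}, the right unit $\eta_R\colon L_{(p)}\to\Lambda$ satisfies
\begin{equation}\label{eq:etaR}
\eta_R(z_n)\equiv\nu_nb_0^{-n}b_n\mod\Lambda_{n-1}.
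\end{equation}
Congruences modulo $\Lambda_{n-1}$ are meant additively.
\end{notation}

The following is a version of Kochman's formula \cite{Koc} with coefficients in $L$.

\begin{lemma}\label{lem:kochman}
For $n\ge1$, the element $Q(e_n)+e_{n^+}$ is a polynomial in the $z_i$ and $e_i$ with $i<n^+$. The same holds with $b$ in place of $e$. Moreover, $Q(b_0)\equiv-b_0^pb_{p-1}\bmod\Lambda_{p-2}$.
\end{lemma}

\begin{proof}
As $\tau$ is an infinite loop map, $P(\tau(\xi))=\tau(\xi\otimes\mathbb C[C_p])$. Together with Quillen's formula for the Euler class \cite{Qui}, this gives
\begin{equation}\label{eq:P}
P(e(x))=\prod_{i=0}^{p-1}\frac{e(x+_F[i](t))}{e([i](t))}\quad\text{and}\quad P(x)=\prod_{i=0}^{p-1}\big(x+_F[i](t)\big).
\end{equation}
Reduce modulo $p$, $t^p$, all $z_i$ and all products $e_ie_j$. Then the formal group law and $P$ become additive, and we obtain
\[ \sum_{n\ge1}Q(e_n)t^{p-1}x^{np}=\sum_{N\ge1}e_N\sum_{i=0}^{p-1}\big((x+it)^N-(it)^N\big). \]
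The coefficient of $t^{p-1}x^{np}$ on the right is $\binom{n^+}{p-1}\big(\sum_ii^{p-1}\big)e_{n^+}=-e_{n^+}$. Now $Q(e_n)$ is homogeneous of degree $n^+$. It does not involve $z_{n^+}$, because it is killed by the augmentation $\Sip\BU\to\mathbb S$. This proves the first claim.

The Thom isomorphism $M\otimes M\simeq M\otimes\Sip\BUP$ is one of $\E_\infty$-$M$-algebras. It identifies $b(x)$ with the tautological class of $\cL-1$, and $b_0$ with that of the trivial line. The former gives the second claim. The latter gives $P(b_0)=b_0^p\prod_{i=1}^{p-1}b([i](t))$, and hence the third.
\end{proof}

\begin{definition}
For $n\ge1$, an element $y\in\Lambda$ is \emph{led by $b_n$} if
\[ y\equiv\lambda b_0^jb_n\mod\Lambda_{n-1}+p\Lambda \]
for some $\lambda\in\Z_{(p)}^\times$ and $j\in\Z$. This depends only on $y$ modulo $p$. We also say that $b_0$ is led by $b_0$.
\end{definition}

If $y_n$ is led by $b_n$ for each $n\ge0$, then $\Lambda/p=(L/p)[y_0^{\pm1},y_1,y_2,\dots]$, with the $y_n$ algebraically independent.

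Since $Q(y)$ is not determined by $y$ modulo $p$, the next lemma needs a hypothesis modulo $p^2$. The point is that this hypothesis allows roughly $p$ times as many variables as the leading term does.

\begin{lemma}\label{lem:step}
If $y$ is led by $b_n$ and $y\in\Lambda_{n^+-1}+p^2\Lambda$, then $Q(y)$ is led by $b_{n^+}$.
\end{lemma}

\begin{proof}
The case $n=0$ is part of Lemma \ref{lem:kochman}, so let $n\ge1$. By Lemma \ref{lem:Q}(i) we may assume $y\in\Lambda_{n^+-1}$. Then $y=\epsilon b_n+h+pg$ with $\epsilon=\lambda b_0^j$, $h\in\Lambda_{n-1}$ and $g\in\Lambda_{n^+-1}$.

Lemmas \ref{lem:Q}(i) and \ref{lem:kochman} show that $Q$ maps $\Lambda_{n-1}$ into $\Lambda_{n^+-1}/p$. The element $Q(pg)=g^pQ(p)$ lies there too, as do the terms $v\Delta(-,-)$ that arise from expanding the sum. Hence
\[ Q(y)\equiv\epsilon^pQ(b_n)\equiv-\epsilon^pb_{n^+}\mod\Lambda_{n^+-1}/p.\qedhere \]
\end{proof}

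\begin{observation*}
\end{observation*}
\begin{remark}\label{rem:detect}
Let $\phi$ be a map from $R$ or $M_{(p)}$ to $M_{(p)}$ such that $W(\phi)$ is an isomorphism modulo $p$. Then $\phi$ is an equivalence after $p$-completion. Indeed, source and target are homotopy $M$-modules, so the cofiber of $\phi/p$ is $M$-local. By assumption it is also $M$-acyclic.
\end{remark}

\subsection{The $p$-complete Snaith equivalence}

To verify the hypothesis of Lemma \ref{lem:step}, we run the obstruction theory in a smaller target.

\begin{construction}\label{con:bounded}
Let $C\ge1$ be an integer. Put $\kappa(w)=\inf\{j\ge0\mid j-w\le Cj\}\in\mathbb N\cup\{\infty\}$. This function is subadditive and $\kappa(0)=0$. So the graded spectra whose weight $w$ part is $2\kappa(w)$-connective for every $w$ contain the unit, and are closed under colimits and tensor products. The right adjoint to their inclusion is therefore lax symmetric monoidal. We obtain an even $\E_\infty$-ring and an $\E_\infty$-map
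\[ M^{(C)}=\bigoplus_w\tau_{\ge2\kappa(w)}(M_w)_{(p)}\longrightarrow M_{(p)}, \]
which identifies $\pi_{2n}M^{(C)}$ with $(L_{\le Cn})_{(p)}\cdot u^n$.

The weight zero part is $\MU_{(p)}$, so $M^{(C)}$ has the complex orientation $u^{-1}x$. Consequently, the series of a twist defined over $M^{(C)}$ has its $x^n$-coefficient in $(L_{\le Cn})_{(p)}$. In Lemma \ref{lem:leading} we may use any leading coefficient from this group.
\end{construction}

\begin{theorem}\label{thm:pcomplete}
There is a normalized $\E_4$-map $\phi\colon R\to M_{(p)}$ which is an equivalence after $p$-completion and satisfies $\phi(z_n)=z_n$ for $n\le p-2$.
\end{theorem}

\begin{proof}
Call an integer $m\ge2$ \emph{initial} if $p\nmid m$ or $m=p$. Every integer greater than one is uniquely of the form $mp^i$ with $m$ initial and $i\ge0$.

\emph{Step 1: The map.} By Lemma \ref{lem:leading}(i), (ii) and (iv), we may choose an element of $\Tw'(M^{(1)})$ whose series $1+\sum f_nx^n$ has prescribed coefficients whenever $n+1$ is initial. We prescribe
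\[ f_1=1,\qquad f_n=0\ \text{ for }2\le n\le p-1,\qquad f_n=z_n\ \text{ for }n\ge p\text{ with }p\nmid n+1. \]
We have $f_n\in(L_{\le n})_{(p)}$ for all $n$. By Recollection \ref{rec:maps}(ii) we obtain a normalized $\E_4$-map $\phi\colon R\to M_{(p)}$. Its coordinate is $x$ modulo $x^p$, so $\phi(z_n)=z_n$ for $n\le p-2$.

The map $\phi_*=W(\phi)$ is $L$-linear, commutes with $Q$, and is given by
\begin{equation}\label{eq:phi}
\phi_*(e_n)=\sum_{j=1}^n\eta_R(f_j)\,b_0^j\,[x^{n-j}]b(x)^j.
\end{equation}
In particular, $\phi_*(e_n)\in\Lambda_n$ and $\phi_*(e_n)\equiv\eta_R(f_n)b_0^n\bmod\Lambda_{n-1}$.

For $m$ initial, put $\mu(m)=m-1$ if $m\le p$, and $\mu(m)=m$ if $m>p$. Then $\mu$ is a bijection from the initial integers to the positive integers prime to $p$. We claim that $\phi_*(e_{m-1})$ is led by $b_{\mu(m)-1}$. Indeed, \eqref{eq:phi} gives $\phi_*(e_1)=b_0$ and $\phi_*(e_n)=b_0b_{n-1}$ for $2\le n\le p-1$. For $m>p$ the claim follows from \eqref{eq:etaR}, since $\nu_{m-1}$ is prime to $p$.

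\emph{Step 2: Chains.} For $m$ initial, put $g_{m,0}=e_{m-1}$. Recursively, let $g_{m,i+1}\in L[e_1,e_2,\dots]$ be a homogeneous lift of $Q(g_{m,i})$, so that $g_{m,i}$ has degree $mp^i-1$. Apply Lemma \ref{lem:step} under the embedding $e_n\mapsto b_n$, which commutes with $Q$. It shows that, modulo $p$, the element $g_{m,i}$ is a nonzero scalar multiple of $e_{mp^i-1}$ plus a polynomial in earlier $e_j$. Hence the $g_{m,i}$ are polynomial generators of $W(\Sip\BU)/p$ over $L/p$.

We claim that $\phi_*(g_{m,i})$ is led by $b_{\mu(m)p^i-1}$. Given this, $\phi_*$ is an isomorphism modulo $p$, and Remark \ref{rem:detect} finishes the proof. The case $i=0$ is Step 1. By Lemma \ref{lem:step}, the induction on $i$ goes through provided that
\begin{equation}\label{eq:need}
\phi_*(g_{m,i})\in\Lambda_{\mu(m)p^{i+1}-2}+p^2\Lambda.
\end{equation}
We know that $\phi_*(g_{m,i})\in\Lambda_{mp^i-1}$. So \eqref{eq:need} holds whenever $m<\mu(m)p$, which is always the case unless $p=m=2$.

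\emph{Step 3: The case $p=m=2$.} Write $f_n=k_nz_n+(\text{a polynomial in }z_1,\dots,z_{n-1})$ with $k_n\in\Z_{(2)}$. For $N=2^{i+1}-1$ we have $\nu_N=2$, so $\phi_*(e_N)\equiv2k_Nb_N\bmod\Lambda_{N-1}$. To prove \eqref{eq:need} it is therefore enough to show that $k_N$ is even. As $k_1=0$, it suffices to show that $k_{2n+1}$ is even whenever $k_n$ is.

The composite of $\phi$ with multiplication is an $\E_4$-$M$-algebra map
\[ \chi\colon M\otimes\Sip\BU\longrightarrow M\otimes M_{(2)}\longrightarrow M_{(2)} \]
with $\chi(e_j)=f_j$. By Lemmas \ref{lem:Q}(ii) and \ref{lem:kochman},
\[ Q(f_n)=\chi Q(e_n)\equiv k_{2n+1}z_{2n+1}\mod\F_2[z_1,\dots,z_{2n}]. \]
On the other hand, suppose that $k_n$ is even. Then $Q(k_nz_n)=(k_nz_n/2)^2Q(2)$. The elements $v$ and $Q(a)$ for $a\in\Z_{(2)}$ have degree one, and $Q(z_j)$ has degree $2j+1<2n+1$ for $j<n$. So Lemma \ref{lem:Q}(i) gives $Q(f_n)\in\F_2[z_1,\dots,z_{2n}]$. Hence $k_{2n+1}$ is even.
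\end{proof}

\begin{remark}\label{rem:usual}
The usual Snaith map has $f_1=1$ and $f_n=0$ for all $n\ge2$. It is not an $\E_4$-map. For $p=2$, the coefficient of $x^2t$ in \eqref{eq:P} gives $Q(e_1)\equiv e_3+e_1e_2+e_1^3$ modulo the $z_i$. The map $\chi$ would send this to $1$, whereas $Q(\chi(e_1))=Q(1)=0$.
\end{remark}

\subsection{Prescribing equivalences in a range}

Let $\U_p$ be the set of automorphisms of $L^\wedge_p$ induced by normalized $\E_4$-equivalences $M^\wedge_p\to R^\wedge_p$, and let $\U_p^{-1}$ be the set of their inverses. We show that these sets are large in two senses.

\begin{proposition}\label{prop:open}
For every $k$ there is an $N\ge1$ with the following property. Let $\alpha\in\U_p$, and let $\lambda\colon L\to L^\wedge_p$ be a ring map congruent to $\alpha$ modulo $p^N$. Then some element of $\U_p$ agrees with $\lambda$ on $L[k]$. The same holds for $\U_p^{-1}$.
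\end{proposition}

\begin{proof}
Let $N_0$ be given by Corollary \ref{cor:small} for $k+2$, and put $N=N_0+k$. Let $y$ be the coordinate of an equivalence inducing $\alpha$. Solving \eqref{eq:change} recursively, we find $c_n\in p^{N-n}L^\wedge_p$ for $1\le n\le k$ such that $y'=y+\sum_{n\le k}c_ny^{n+1}$ satisfies $\lambda_{y'}=\lambda$ on $L[k]$.

Put $s=y'/y$ if the source is $M$, and $s=(1+y')/(1+y)$ if the source is $R$. By Corollary \ref{cor:small} there is a twist $\gamma$ with $s_\gamma\equiv s\bmod y^{k+2}$ and $s_\gamma\equiv1\bmod p$. The twisted map has coordinate $y'$ modulo $y^{k+2}$, so it agrees with $\lambda$ on $L[k]$. Its coordinate is $y$ modulo $p$, so it agrees with $\alpha$ modulo $p$ on all of $L$. It is therefore again an equivalence after $p$-completion.
\end{proof}

Let $\theta$ be an automorphism of $L[k]_\Q=\Q[z_1,\dots,z_k]$. Its \emph{size} is the largest degree of the polynomials $\theta(z_i)$ and $\theta^{-1}(z_i)$. We call $\theta$ \emph{$p$-integral} if it restricts to an automorphism of $L[k]_{(p)}$.

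\begin{proposition}\label{prop:large}
Let $\theta$ be a $p$-integral automorphism of $L[k]_\Q$ of size at most $C$, and suppose that $p>\max(k+1,C^2)$. Then some element of $\U_p$ agrees with $\theta$ on $L[k]$. The same holds for $\U_p^{-1}$.
\end{proposition}

\begin{proof}
The equivalence of Theorem \ref{thm:pcomplete} is the identity on $L[k]$. So it suffices to realize $\theta$ on $L[k]$ by a normalized $\E_4$-automorphism of $M^\wedge_p$.

Twist the localization map $M\to M_{(p)}$ by elements of $\Tw(M^{(C)})$. The resulting coordinates $x+\sum c_nx^{n+1}$ have $c_n\in(L_{\le Cn})_{(p)}$, so by \eqref{eq:change} the image of $z_n$ lies in the same group. If $p\nmid n+1$, then a twist of filtration $n$ can change this image by any element of $(L_{\le Cn})_{(p)}$, without changing the images of $z_1,\dots,z_{n-1}$. By Lemma \ref{lem:leading}(iv) we obtain a normalized $\E_4$-endomorphism $\epsilon$ of $M_{(p)}$ with
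\[ \epsilon(z_n)=\theta(z_n)\ \text{ for }n\le k,\qquad\epsilon(z_n)=z_n\ \text{ for }n>k\text{ with }p\nmid n+1. \]
Setting $c_0=1$, its effect on $\Lambda$ is given by $\epsilon_*(b_0)=b_0$ and
\[ \epsilon_*(b_n)=\sum_{j=0}^n\eta_R(c_j)\,b_0^j\,[x^{n-j}]b(x)^{j+1}\quad(n\ge1). \]
Hence $\epsilon_*(\Lambda_n)\subseteq\Lambda_{Cn}$. Construct $\epsilon'$ from $\theta^{-1}$ in the same way.

Let $\delta$ be either $\epsilon\epsilon'$ or $\epsilon'\epsilon$. It fixes $z_n$ whenever $p\nmid n+1$, and $\delta_*(\Lambda_n)\subseteq\Lambda_{C^2n}$. It remains to show that $\delta_*$ is an isomorphism modulo $p$.

For $m\ge1$ prime to $p$, put $g_{m,0}=\eta_R(z_{m-1})$ if $m>1$, and $g_{1,0}=b_0$. This element is led by $b_{m-1}$ and is fixed by $\delta_*$. By Lemma \ref{lem:step}, we can recursively choose lifts $g_{m,i+1}$ of $Q(g_{m,i})$ such that each $g_{m,i}$ lies in $\Lambda_{mp^i-1}$ and is led by $b_{mp^i-1}$. Since $C^2<p$, we have
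\[ \delta_*(g_{m,i})\in\Lambda_{C^2(mp^i-1)}\subseteq\Lambda_{mp^{i+1}-2}. \]
So Lemma \ref{lem:step} shows inductively that $\delta_*(g_{m,i})$ is also led by $b_{mp^i-1}$. Thus $\delta_*$ carries one system of generators of $\Lambda/p$ to another, and we conclude by Remark \ref{rem:detect}.
\end{proof}

\section{The integral $\E_4$-Snaith equivalence}\label{sec:integral}

\subsection{Approximating automorphisms of the Lazard ring}

This subsection is pure algebra. It uses only that each $\U_p$ is nonempty and satisfies Propositions \ref{prop:open} and \ref{prop:large}.

\begin{theorem}\label{thm:approx}
There is an automorphism $\alpha$ of $L$ such that, for every prime $p$ and every $k$, some element of $\U_p$ agrees with $\alpha$ on $L[k]$.
\end{theorem}

We will construct $\alpha$ on finitely many polynomial generators at a time.

\begin{definition}
A \emph{basis} of a polynomial algebra is a family of algebraically independent generators.
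\begin{enumerate}[(i)]
\item A basis of $L$ is \emph{finitary} if each finite subfamily is part of a basis of the $\Q$-algebra $L[k]_\Q$ for some $k$.
\item A \emph{frame} is a finite tuple in $L$ which is part of a finitary basis.
\item A \emph{match} is a pair $(\mathbf a,\mathbf a')$ of frames of equal length such that, for each prime $p$, there is $\alpha_p\in\U_p$ with $\alpha_p(\mathbf a)=\mathbf a'$.
\end{enumerate}
\end{definition}

The substitution in the next lemma is of a kind familiar from the study of stable coordinates, see e.g.~\cite{BBE}.

\begin{lemma}\label{lem:lift}
Let $(\mathbf a',w_1,w_2,\dots)$ be a finitary basis of $L$, where $\mathbf a'$ is finite. Let $D\ge2$ and $c\in\Z[\mathbf a',w_1,\dots,w_r]$. Suppose that $(\mathbf a',c)$ is part of a basis of the $\Z/D$-algebra $L/D$. Then $(\mathbf a',c+Dw_{r+1})$ is a frame.
\end{lemma}

\begin{proof}
Put $B=\Z[\mathbf a']$. Divide the $w_i$ into two infinite families $X$ and $Y$, such that $X$ contains $w_1,\dots,w_r$ and $Y_1=w_{r+1}$. There is a bijection from the set of all $w_i$ to $X$ which fixes $w_1,\dots,w_r$. Transporting the hypothesis along it shows that $c$ is part of a basis of $(B/D)[X]$ over $B/D$.

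We may thus choose polynomials $F_i$ and $G_j$ over $B$, for $i,j\ge1$, with $F_1(X)=c$, which define mutually inverse substitutions modulo $D$. Define elements of $L$ by
\[ T_i=F_i(X)+DY_i\quad\text{and}\quad Z_j=\big(X_j-G_j(T)\big)/D. \]
They generate $L$ over $B$. Indeed, $X_j=G_j(T)+DZ_j$, and
\[ Y_i=\big(T_i-F_i(G(T)+DZ)\big)/D \]
is a polynomial in $T$ and $Z$ with coefficients in $B$.

Given finite index sets $I$ and $J$, enlarge $I$ so that the $G_j$ with $j\in J$ involve only the variables indexed by $I$. Choose a finite set $J'\supseteq J$ such that the $F_i$ with $i\in I$ involve only $X_{J'}$. The tuple $(\mathbf a',X_{J'},Y_I)$ is part of a basis of some $L[k]_\Q$. Replacing first $Y_I$ by $T_I$, and then $X_J$ by $Z_J$, yields another basis. Hence $(\mathbf a',T,Z)$ is a finitary basis of $L$, and it contains $T_1=c+Dw_{r+1}$.
\end{proof}

\begin{proposition}\label{prop:extend}
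Let $(\mathbf a,\mathbf a')$ be a match, and suppose that $(\mathbf a,d)$ is a frame. Then there is $d'\in L$ such that $((\mathbf a,d),(\mathbf a',d'))$ is a match. The same holds with the roles of the two sides exchanged.
\end{proposition}

\begin{proof}
Our hypotheses on $\U_p$ and $\U_p^{-1}$ are the same, so it suffices to prove the first statement. Extend $\mathbf a'$ to a finitary basis $(\mathbf a',w_1,w_2,\dots)$.

\emph{Step 1: Local candidates.} For some $k$, both $(\mathbf a,d)$ and $(\mathbf a',w_1)$ are parts of bases of $L[k]_\Q$. So an automorphism of $L[k]_\Q$ carries the first tuple to the second. Proposition \ref{prop:large} applies to it for all $p$ outside a finite set $S$. For $p\notin S$, we may therefore choose $\alpha_p\in\U_p$ with $\alpha_p(\mathbf a,d)=(\mathbf a',w_1)$. For $p\in S$, choose any $\alpha_p\in\U_p$ with $\alpha_p(\mathbf a)=\mathbf a'$.

Let $N_p$ be given by Proposition \ref{prop:open} for this $k$. Then the following holds.
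\begin{itemize}
\item[$(*)$] If $d'\in L$ is congruent to $\alpha_p(d)$ modulo $p^{N_p}$, then some element of $\U_p$ sends $(\mathbf a,d)$ to $(\mathbf a',d')$.
\end{itemize}
To see this, extend $(\mathbf a,d)$ to a basis of $L$. Apply Proposition \ref{prop:open} to the ring map which sends $d$ to $d'$ and agrees with $\alpha_p$ on the other members of the basis.

For $p\in S$, choose $c_p\in L$ congruent to $\alpha_p(d)$ modulo $p^{N_p}$. For $p\notin S$, put $c_p=w_1$. There are only finitely many distinct $c_p$, so their $\Z$-linear span $\Gamma$ lies in $\Z[\mathbf a',w_1,\dots,w_r]$ for some $r$. Put $w=w_{r+1}$.

\emph{Step 2: Large primes.} For some $k'$, both $(\mathbf a,d)$ and $(\mathbf a',w_1,\dots,w_{r+1})$ are parts of bases of $L[k']_\Q$. Fix such bases, and an automorphism $\theta$ of $L[k']_\Q$ with $\theta(\mathbf a,d)=(\mathbf a',w)$.

For $c\in\Gamma$ and an integer $D\ge1$, let $\theta_{c,D}$ be $\theta$ followed by the automorphism which sends $w$ to $c+Dw$ and fixes the other members of the second basis. Then
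\[ \theta_{c,D}(\mathbf a,d)=(\mathbf a',c+Dw). \]
Since $\Gamma$ has finite rank, the size of $\theta_{c,D}$ is bounded independently of $c$ and $D$. Moreover, $\theta_{c,D}$ is $p$-integral for all $p\nmid D$ outside a finite set of primes which is independent of $c$ and $D$. By Proposition \ref{prop:large}, there is thus a nonempty finite set of primes $S'$, \emph{independent of $c$ and $D$}, with the following property.
\begin{itemize}
\item[$(**)$] If $p\notin S'$ and $p\nmid D$, then some element of $\U_p$ sends $(\mathbf a,d)$ to $(\mathbf a',c+Dw)$.
\end{itemize}

\emph{Step 3: The choice of $d'$.} Put $D=\prod_{p\in S'}p^{N_p}$. By the Chinese remainder theorem there is $c\in\Gamma$ with $c\equiv c_p\bmod p^{N_p}$ for all $p\in S'$. Put $d'=c+Dw$. For every prime $p$, some element of $\U_p$ sends $(\mathbf a,d)$ to $(\mathbf a',d')$: use $(*)$ if $p\in S'$, and $(**)$ otherwise.

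It remains to see that $(\mathbf a',d')$ is a frame. For $p\in S'$, the automorphism of $L/p^{N_p}$ induced by $\alpha_p$ sends $(\mathbf a,d)$ to $(\mathbf a',c)$. So $(\mathbf a',c)$ is part of a basis of each $L/p^{N_p}$, and hence of their product $L/D$. Now apply Lemma \ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
The pair of empty frames is a match by Theorem \ref{thm:pcomplete}. Given a match $(\mathbf a,\mathbf a')$ and an integer $n$, extend $\mathbf a$ to a finitary basis. The element $z_n$ is a polynomial in finitely many of its members. Adjoining these one at a time by Proposition \ref{prop:extend}, we enlarge the match so that $z_n\in\Z[\mathbf a]$. In the same way we then arrange that $z_n\in\Z[\mathbf a']$.

Doing this for $n=1,2,\dots$ produces two bases $(a_i)$ and $(a_i')$ of $L$ whose initial segments are matches. Define $\alpha$ by $\alpha(a_i)=a_i'$. Each $L[k]$ is contained in the subring generated by an initial segment, so $\alpha$ has the required property.
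\end{proof}

\subsection{Realization}

\begin{theorem}\label{thm:E4}
There is an equivalence $\MUP\to\Sip\BU[\beta^{-1}]$ of $\E_4$-rings which sends $u$ to $\beta$.
\end{theorem}

\begin{proof}
We first need some normalized $\E_4$-map $\phi_0\colon M\to R$. The map $\BSU\to\B^4\Pic(R)$ is zero on $\pi_4$ because $R$ is $2$-periodic. It therefore lifts to $\B^5\GL_1R$, which has only odd homotopy groups, and so it is null. By Recollection \ref{rec:maps}(i) there is an $\E_4$-map $M\to R$. It sends $u$ to $\pm\beta$. By evenness, every class in $H^4(\BSU;L^\times)$ lifts to $[\BSU,\B^4\GL_1R]$, so we can correct the sign.

Let $\alpha$ be as in Theorem \ref{thm:approx}. Suppose that we have a normalized $\E_4$-map $\phi_{n-1}\colon M\to R$ which agrees with $\alpha$ on $L[n-1]$. Let $y$ be its coordinate, and put
\[ \delta=\alpha(z_n)-\phi_{n-1}(z_n)\in L. \]
For each $p$, some normalized $\E_4$-map $M\to R^\wedge_p$ agrees with $\alpha$ on $L[n]$. By Construction \ref{con:twist}, its coordinate is $ys_\gamma$ for some $\gamma\in\Tw(R^\wedge_p)$. Since $L^\wedge_p$ is torsion-free, \eqref{eq:change} shows that $s_\gamma=1+ay^n+\cdots$ with $\nu_na=\delta$. By Theorem \ref{thm:criterion}, $\delta\in(n+1)\nu_nL^\wedge_p$.

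This holds for every $p$, so $\delta\in(n+1)\nu_nL$. By Lemma \ref{lem:leading}(i), there is a twist $\gamma_n\in\Tw(R)$ of filtration $n$ which turns $\phi_{n-1}$ into a map $\phi_n$ agreeing with $\alpha$ on $L[n]$.

By Lemma \ref{lem:leading}(iv), we may twist $\phi_0$ by an element with series $\prod_ns_{\gamma_n}$. The result is a normalized $\E_4$-map inducing $\alpha$ on $\pi_0$. Both rings are even periodic, so it is an equivalence.
\end{proof}

\section{Real Snaith equivalences}\label{sec:real}

We write $R_\R=\Sip\BU_\R[\beta_\R^{-1}]$, where $\beta_\R\in\pi^{C_2}_\rho(\Sip\BU_\R)$ is the class of $S^\rho=\CP^1_\R\to\BU_\R$. All homology in this section has coefficients in $\F_2$.

\subsection{The $\E_{2\rho}$-equivalence}

\begin{recollection}\label{rec:real}
We use the following results.
\begin{enumerate}[(i)]
\item If $X$ is a strongly even $C_2$-spectrum, then restriction $\pi^{C_2}_{n\rho}X\to\pi^e_{2n}X$ is bijective. A map of strongly even $C_2$-spectra which is an underlying equivalence is an equivalence \cite[Definition 3.1, Lemma 3.4]{HM}. The spectrum $\MUP_\R=\bigoplus_w\Sigma^{w\rho}\MU_\R$ is strongly even.
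\item The spectrum $R_\R$ is strongly even, and is an $\E_\infty^{C_2}$-algebra under $\Sip\BU_\R$ \cite[Propositions 3.4 and 3.8]{QZ}.
\item Let $E$ be a strongly even $\E_\infty^{C_2}$-ring with $\Sigma^\rho E\simeq E$ as $E$-modules. For $n\le3$, every $\E_{2n}$-map from $\MUP$ to the underlying ring of $E$ lifts to an $\E_{n\rho}$-map $\MUP_\R\to E$. This is \cite[Theorem 2.19(ii)]{QZ}, which builds on \cite{QZ1}.
\end{enumerate}
\end{recollection}

\begin{theorem}\label{thm:E2rho}
There is an equivalence $\MUP_\R\simeq\Sip\BU_\R[\beta_\R^{-1}]$ of $\E_{2\rho}$-algebras, and hence of $\E_V$-algebras for every $V\subseteq2\rho$.
\end{theorem}

\begin{proof}
We follow \cite[Remark 3.13(ii)]{QZ}. By (ii) and (iii) above, the equivalence of Theorem \ref{thm:E4} lifts to an $\E_{2\rho}$-map $\MUP_\R\to R_\R$. The lift is an equivalence by (i).
\end{proof}

\subsection{An obstruction on geometric fixed points}

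A representation fails to embed in $2\rho=2+2\sigma$ exactly when it contains $3$ or $3\sigma$. We treat these two cases together.

\begin{construction}
Let $V$ be a $C_2$-representation. Let $\PP(V)$ be its real projective space, with tautological line bundle $\cT$. Write $D^V(Y)$ for the quadratic summand of the free $\E_V$-algebra on a $C_2$-spectrum $Y$. The ordered configuration space of two points in $V$ is equivalent to the sphere $S(V)$ with the antipodal $\Sigma_2$-action. So for a pointed $C_2$-space $Y$ we have
\[ D^V(\Sigma^\infty Y)\simeq\Sigma^\infty S(V)_+\wedge_{\Sigma_2}(Y\wedge Y). \]
In particular, $D^V(S^\rho)$ is the Thom spectrum of $\rho\otimes(1\oplus\cT)$ over $\PP(V)$. Over a fixed point, $C_2$ acts on $\cT$ trivially or by the sign. Since $\rho\otimes\sigma\cong\rho$, in both cases the fixed subbundle is $1\oplus\cT$. Thus $\Phi^{C_2}D^V(S^\rho)$ is the Thom spectrum of $1\oplus\cT$ over $\PP(V)^{C_2}$.

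Now let $V$ be $3$ or $3\sigma$. Then $\PP(V)=\RP^2$ has trivial action, and $\Phi^{C_2}D^V(S^\rho)$ has a top homology class in degree $4$. If $A$ is an $\E_V$-algebra, then $y\in\pi^{C_2}_\rho A$ induces a map $D^V(S^\rho)\to A$. We let
\[ q(y)\in H_4(\Phi^{C_2}A) \]
be the image of the top class. This operation is natural for $\E_V$-maps.
\end{construction}

Write $H_*(\BO)=\F_2[a_1,a_2,\dots]$, where $a_n$ is the image of $[\RP^n]$. The class $\eta=\Phi^{C_2}\beta_\R$ has Hurewicz image $a_1$.

\begin{lemma}\label{lem:q}
For $V=3$ and for $V=3\sigma$, we have $q(\beta_\R)=a_1^4$ in $H_4(\Phi^{C_2}\Sip\BU_\R)=H_4(\BO)$.
\end{lemma}

\begin{proof}
As $\Sip\BU_\R$ is an $\E_\infty^{C_2}$-algebra, we may compute with $V'=5\rho\supset V$. Let $\RP^4$ be the component of $\PP(V')^{C_2}$ containing $\PP(V)$. Consider the diagonal followed by the structure map,
\begin{equation}\label{eq:diag}
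\PP(V')\times\CP^1_\R\longrightarrow S(V')\times_{\Sigma_2}(\CP^1_\R\times\CP^1_\R)\longrightarrow\BU_\R,
\end{equation}
and the class $\zeta=[\RP^3]\times[\RP^1]\in H_4(\RP^4\times\RP^1)$ on the fixed points of the source.

We claim that $\zeta$ maps to $q(\beta_\R)$. The splitting $\Sip\CP^1_\R\simeq\mathbb S\oplus S^\rho$ decomposes the suspension spectrum of the middle term as
\[ D^{V'}(\mathbb S)\ \oplus\ \big(\Sip S(V')\otimes S^\rho\big)\ \oplus\ D^{V'}(S^\rho). \]
The image of $\zeta$ in the first summand is zero, because the projection collapses $\RP^1$ to a point. The geometric fixed points of the second summand are $\Sigma^\infty S^4_+\wedge S^1$, which has no homology in degree $4$. The map to the third summand is induced by the inclusion of bundles $1\subset1\oplus\cT$. Under the Thom isomorphism it sends $\zeta$ to $w_1(\cT)\cap[\RP^3]=[\RP^2]$, which is the class defining $q$. This proves the claim.

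The operad acts on $\BU_\R$ by direct sums. So \eqref{eq:diag} classifies $(H-1)\otimes_\R(1\oplus\cT)$, where $H$ is the Real Hopf bundle. On $\RP^4\times\RP^1$ the fixed part of this bundle is $(h-1)\otimes(1\oplus\cT)$, where $h$ is the M\"obius bundle. If $C_2$ acts on $\cT$ by the sign, this uses the isomorphism $ih\cong h$.

Put $x=w_1(h)$, $t=w_1(\cT)$ and $a(z)=1+\sum a_nz^n$. The image of $\zeta$ in $H_*(\BO)$ is obtained by evaluating on $\zeta$ the multiplicative characteristic class with series $a$. Since $x^2=0$, it is
\[ [xt^3]\,\frac{a(x)a(x+t)}{a(t)}=[t^3]\,\frac{a'(t)}{a(t)}. \]
Modulo $t^4$ we have $a'(t)=a_1+a_3t^2$ and $a(t)^{-1}=1+a_1t+(a_1^2+a_2)t^2+(a_1^3+a_3)t^3$. So the coefficient is $a_1(a_1^3+a_3)+a_3a_1=a_1^4$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
If $V$ does not embed in $2\rho$, then there is no $\E_V$-map $\Sip\BU_\R[\beta_\R^{-1}]\to\MUP_\R$.
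\end{theorem}

\begin{proof}
We may assume that $V$ is $3$ or $3\sigma$. Suppose that $\chi$ is such a map. Its underlying map is a ring map, so it sends $\beta$ to a unit, that is, to $\pm u$. Let $u_\R\in\pi^{C_2}_\rho\MUP_\R$ be the weight one class restricting to $u$. By strong evenness,
\[ \chi(\beta_\R)=\pm u_\R\quad\text{and}\quad\chi(\beta_\R^4)=u_\R^4, \]
as both identities hold on underlying spectra. Note that this does not require $\chi$ to be multiplicative on fixed points.

By Lemma \ref{lem:q}, $q(\beta_\R)$ is the Hurewicz image of $\Phi^{C_2}(\beta_\R^4)$. By naturality, $q(\pm u_\R)$ is then the Hurewicz image of $\Phi^{C_2}(u_\R^4)$ in $H_*(\MOP)$. The latter is a unit of weight $4$. But the operad action on $\MUP_\R$ adds weights, since direct sum adds ranks, and so $q(\pm u_\R)$ has weight $2$. This is a contradiction.
\end{proof}

Theorems \ref{thm:E2rho} and \ref{thm:obstruction} prove Theorem \ref{main:A}. We end with the unoriented case, where an $\E_1$-equivalence was obtained in \cite[Corollary 3.15]{QZ}.

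\begin{corollary}\label{cor:MOP}
There is an equivalence $\MOP\simeq\Sip\BO[\eta^{-1}]$ of $\E_2$-rings, but none of $\E_3$-rings.
\end{corollary}

\begin{proof}
For the first claim, apply $\Phi^{C_2}$ to Theorem \ref{thm:E2rho}.

For $V=3$, the class $q(y)$ depends only on $\Phi^{C_2}y$ and the $\E_3$-ring $\Phi^{C_2}A$: it is the Dyer--Lashof operation $Q^3$ applied to the Hurewicz image. So $Q^3(a_1)=a_1^4$ by Lemma \ref{lem:q}. Since $\pi_*\mathrm{MO}$ is a polynomial ring over $\F_2$, the only unit in $\pi_1\MOP$ is $\bar u=\Phi^{C_2}u_\R$. An $\E_3$-equivalence would send $\eta$ to $\bar u$, and so would give $Q^3(\bar u)=\bar u^4$ in $H_*(\MOP)$. Again the two sides have different weights.
\end{proof}

\end{document}
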